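\documentclass{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3.2cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Koszul base rings of sparse paving matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35, 13D02, 13F65, 52B40}

\begin{abstract}
Herzog and Hibi asked whether the base ring of every matroid is Koszul. We prove this, over any field, for sparse paving matroids whose circuit-hyperplanes satisfy an acyclicity condition. The condition holds if neither the wheel nor the whirl of rank three is a minor. It covers the V\'amos matroid and doubly exponentially many other non-representable matroids. We do not settle the question in general.
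\end{abstract}

\maketitle

\section{Introduction}

The exchange properties of the bases of a matroid are recorded by a toric ring. Let $k$ be a field and let $M$ be a matroid of rank $r$ on a finite set $E$. The \emph{base ring} of $M$ is
\[
R_M=k\Big[\,t\prod_{e\in b}x_e \;:\; b \text{ a basis of } M\Big],
\]
graded by the exponent of $t$. A standard graded $k$-algebra $R$ is \emph{Koszul} if $\Tor_i^R(k,k)_j=0$ for $i\neq j$. Herzog and Hibi \cite{HH} asked whether base rings of matroids, and more generally of discrete polymatroids, are always Koszul. Koszul algebras are quadratic, so a positive answer would imply the quadratic form of White's conjecture \cite{White}. For matroid terminology we follow \cite{Oxley}.

The answer is known to be positive for algebras of Veronese type \cite[Chapter 14]{Sturmfels}, base-sortable matroids \cite{Blum}, transversal polymatroids \cite{Conca}, lattice path matroids \cite{Schweig} and all but two matroids on at most seven elements \cite{HHKS}. All the matroids in this list are representable, and except in \cite{Conca} the proofs produce a quadratic Gr\"obner basis. Such a basis need not exist: the Fano matroid has none \cite{BCLLM,DFMR}. The Koszul question is listed as open in the recent overview in \cite{Larson}.

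We study the question for \emph{sparse paving} matroids. Such a matroid is given by a family $\cC$ of $r$-subsets of $E$, its \emph{circuit-hyperplanes}, any two of which share at most $r-2$ elements. The bases are the remaining $r$-subsets. The base rings of these matroids are quadratic by a theorem of Bonin \cite{Bonin}, which has been extended to split matroids in \cite{Ercan}. Our hypothesis concerns the pairs of circuit-hyperplanes that are as close as possible.

\begin{defi}\label{def:graph}
Let $M$ be sparse paving and let $e\neq f$ be elements of $E$. The bipartite graph $\Gamma_{e,f}$ has on one side the circuit-hyperplanes that contain $e$ but not $f$, and on the other side those that contain $f$ but not $e$. Two vertices from opposite sides are adjacent if they share exactly $r-2$ elements.
\end{defi}

\begin{thm}\label{thm:main}
Let $M$ be a sparse paving matroid such that $\Gamma_{e,f}$ is a forest for all $e\neq f$. Then $R_M$ is Koszul over every field.
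\end{thm}

It follows that $R_M$ is Koszul for every sparse paving matroid that has neither $M(K_4)$ nor the whirl $\mathcal{W}^3$ as a minor (Corollary \ref{cor:minor}). Among these are the V\'amos matroid and doubly exponentially many matroids that are not representable over any field (Examples \ref{ex:vamos} and \ref{ex:count}). This is only a partial answer to the question of Herzog and Hibi, even for sparse paving matroids. For instance, the Fano matroid is not covered. Example \ref{ex:K4} shows which step of the proof fails when there is a cycle.

The proof uses no Gr\"obner bases. Geometrically, $R_M$ is obtained by projecting the toric variety of a hypersimplex from some of its torus-fixed points. The pinched Veronese ring \cite{Caviglia} shows how delicate the Koszul property can be under projections. We compare $R_M$ with its image under the substitution $x_e=x_f$, which leads to a statement about polymatroids (Theorem \ref{thm:poly}). The kernel of this substitution is built from modules attached to polytopes, shifted by one degree. These modules are in turn built from the images of such substitutions. The shift makes an induction possible, in the spirit of the Koszul filtrations of \cite{CTV}.

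\section{Main Results}

We write $\ep_i$, $i\in E$, for the standard basis of $\RR^E$. A \emph{root} is a vector $\ep_i-\ep_j$ with $i\neq j$. A \emph{base polytope} is a nonempty lattice polytope in $\RR^E$ whose edges are parallel to roots. Up to translation these are the base polytopes of discrete polymatroids. The class is closed under Minkowski sums, products and multiplication by $-1$. For $e\neq f$, let $\pi_{e,f}$ be the linear map that replaces the coordinates $y_e,y_f$ by the single coordinate $y_e+y_f$. It sends base polytopes to base polytopes.

\begin{lemma}[{\cite{Edmonds}, \cite[Chapters 44 and 46]{Schrijver}}]\label{lem:edmonds}
The intersection of two base polytopes is empty or a lattice polytope. The intersection of a base polytope with a lattice box is empty or a base polytope.
\end{lemma}

Let $Q,Q'$ be base polytopes. Applying the lemma to $Q\cap(a-Q')$ shows that every lattice point $a$ of $Q+Q'$ is a sum of lattice points of $Q$ and $Q'$. Intersecting $Q$ with long segments parallel to $\ep_f-\ep_e$ shows that every lattice point of $\pi_{e,f}(Q)$ lifts to a lattice point of $Q$. We use both facts freely.

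\begin{defi}
For base polytopes $P,Q\subset\RR^E$ we define subspaces of $k[x_e^{\pm1}:e\in E][t]$ by
\[
R_P=\langle x^at^m: m\ge0,\ a\in mP\cap\ZZ^E\rangle,\qquad
L_P(Q)=\langle x^at^m: m\ge0,\ a\in (Q+mP)\cap\ZZ^E\rangle .
\]
We set $L_P(\emptyset)=0$, and we write $L(Q)$ when $P$ is fixed.
\end{defi}

Thus $R_P$ is a standard graded algebra, equal to $R_M$ if $P$ is the base polytope of $M$. The $R_P$-module $L_P(Q)$ is generated in degree zero by the monomials of the lattice points of $Q$. The maximal homogeneous ideal of $R_P$ is isomorphic to $L_P(P)(-1)$.

All modules below are finitely generated, graded and zero in negative degrees. For such a module $W$ over a standard graded algebra $R$ we put
\[
\reg^R_d W=\sup\{j-i:\ \Tor_i^R(W,k)_j\neq0,\ j\le d\},
\]
and we omit $R$ when it is clear. So $R$ is Koszul if and only if $\reg_d k\le0$ for all $d$.

\begin{lemma}\label{lem:reg}
The following statements hold for every $d$.
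\begin{enumerate}
\item We have $\reg_d W(-1)=\reg_{d-1}W+1$. If $0\to W'\to W\to W''\to0$ is exact, then
\[
\reg_dW\le\max(\reg_dW',\reg_dW''),\qquad \reg_dW''\le\max(\reg_dW,\reg_dW'-1).
\]
\item If $R\to S$ is a surjection of standard graded algebras with $\reg_d^RS\le0$, then $\reg^R_dW\le\reg^S_dW$ for every $S$-module $W$.
\item If $F$ is a face of a base polytope $P$, then $\reg_d^{R_P}R_F\le\reg_d^{R_P}k$.
\item In the Segre product of two polynomial rings, every ideal $I$ generated by monomials of degree one satisfies $\reg_dI\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the long exact sequence of $\Tor$. Part (2) follows from the spectral sequence $\Tor^S_p(W,k)\otimes_k\Tor_q^R(S,k)\Rightarrow\Tor^R_{p+q}(W,k)$. In (3) the ring $R_F$ is an algebra retract of $R_P$. Hence the bigraded Poincar\'e series of $k$ over $R_P$ is the product of that of $R_F$ over $R_P$ and that of $k$ over $R_F$ \cite{Herzog}. For (4), the Segre product is strongly Koszul, and so every ideal generated by a subset of its monomial generators has a linear resolution \cite{HHR}.
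\end{proof}

The maps $\pi_{e,f}$ do not preserve $0/1$-polytopes. We therefore replace the unit cube by an arbitrary box.

\begin{defi}\label{def:slice}
A \emph{slice} is a nonempty polytope
\[
V=\Big\{y\in\RR^E:\ \ell\le y\le u,\ \sum_iy_i=s\Big\},
\]
given together with $\ell,u\in\ZZ^E$ and $s\in\ZZ$. The \emph{width} of $i\in E$ is $u_i-\ell_i$. A \emph{corner} of $V$ is a point $c\in V$ with $c_i\in\{\ell_i,u_i\}$ for all $i$. It divides the coordinates of positive width into
\[
U(c)=\{i: c_i=u_i>\ell_i\}\qquad\text{and}\qquad D(c)=\{i:c_i=\ell_i<u_i\}.
\]
Let $\dist(y,y')=\frac12\sum_i|y_i-y'_i|$. For a set $\cC$ of corners with pairwise distances at least $2$, the \emph{punctured slice} $V_\cC$ is
\[
V_\cC=\{y\in V:\ \dist(y,c)\ge1\text{ for all }c\in\cC\}.
\]
For $e\ne f$, let $\Gamma_{e,f}$ be the bipartite graph with sides
\[
\{c\in\cC:e\in U(c),\,f\in D(c)\}\qquad\text{and}\qquad\{c\in\cC:e\in D(c),\,f\in U(c)\},
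\]
whose edges are the pairs at distance $2$. We call $V_\cC$ \emph{acyclic} if it is nonempty and every $\Gamma_{e,f}$ is a forest.
\end{defi}

For a corner $c$ the function
\begin{equation}\label{eq:dist}
\dist(y,c)=\sum_{i\in U(c)}(u_i-y_i)=\sum_{j\in D(c)}(y_j-\ell_j)
\end{equation}
is affine on $V$. The set on which it equals one is the product of two simplices
\[
H_c=\conv\{c-\ep_i+\ep_j:\ i\in U(c),\ j\in D(c)\}.
\]
The set on which it is at most one is the pyramid $T_c=\conv(H_c\cup\{c\})$. Note that $H_c$ is empty only if $V=\{c\}$.

By a \emph{zonotope} we mean the Minkowski sum of a lattice point and finitely many segments $[0,\alpha]$, where each $\alpha$ is a root. Let $\cF$ be the smallest class of base polytopes that contains all zonotopes and has the following property: if $Q_+,Q_-$ are base polytopes with $Q_+\cup Q_-\in\cF$ and $Q_+\cap Q_-\in\cF$, then $Q_+,Q_-\in\cF$.

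For matroid polytopes, the description of the removal of a vertex by a cut, used in the next lemma, is \cite[Corollary 2.5 and Lemma 2.7]{HMW}.

\begin{lemma}\label{lem:F}
The class $\cF$ contains all products of slices, all pyramids $T_c$ and all nonempty punctured slices. The lattice points of $V_\cC$ are the lattice points of $V$ that are not in $\cC$.
\end{lemma}

\begin{proof}
Consider a product of slices for a partition $E=E_1\sqcup\dots\sqcup E_g$. It is a base polytope. We use induction on $|E|-g$. Choose an element $n_\nu$ in each block $E_\nu$ and drop the bounds on the coordinates $n_\nu$. The result is a parallelotope with edge directions $\ep_i-\ep_{n_\nu}$, so it is a zonotope. Now restore the dropped bounds one at a time. A step that changes the polytope concerns a block with at least two elements, and it cuts the polytope into two products of slices. Their intersection is a product of slices for the finer partition in which $\{n_\nu\}$ is a block. By induction this intersection is in $\cF$, and so both pieces are in $\cF$.

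Next let $V_\cC\neq\emptyset$ and $c\in\cC$. By induction on $|\cC|$ we have $V_{\cC\setminus\{c\}}\in\cF$. The triangle inequality gives $T_c\subset V_{\cC\setminus\{c\}}$, so
\[
V_\cC\cup T_c=V_{\cC\setminus\{c\}},\qquad V_\cC\cap T_c=H_c.
\]
Every vertex of $V_\cC$ or $T_c$ is a vertex of $H_c$ or of $V_{\cC\setminus\{c\}}$, and every edge is contained in an edge of one of these two polytopes. Hence $V_\cC$ and $T_c$ are base polytopes. As $H_c$ is a product of slices, both belong to $\cF$. If $V=\{c\}$, then $T_c$ is a point and belongs to $\cF$ as well. The last claim holds because distances between lattice points of $V$ are integers.
\end{proof}

In particular, the base polytope of a sparse paving matroid is a punctured slice of the unit cube, and the two definitions of $\Gamma_{e,f}$ agree. We also see that $H_c$ is a face of $V_\cC$ for every $c\in\cC$.

\begin{lemma}\label{lem:merge}
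If $P$ is an acyclic punctured slice, then so is $\pi_{e,f}(P)$.
\end{lemma}

\begin{proof}
Write $P=V_\cC$ and $\pi=\pi_{e,f}$. Then $\bar V=\pi(V)$ is a slice with bounds $\pi(\ell)$ and $\pi(u)$. The lattice points of $V$ above a lattice point of $\bar V$ form a nonempty string, with consecutive points at distance one. Such a string is contained in $\cC$ only if it is a single point. Let $\cC_0\subset\cC$ be the set of corners that are alone in their strings. Then the lattice points of $\pi(P)$ are those of $\bar V$ that are not in $\pi(\cC_0)$.

If $c\in\cC_0$, then neither of the points $c\pm(\ep_f-\ep_e)$ is in $V$. Therefore $(c_e,c_f)$ equals $(\ell_e,\ell_f)$ or $(u_e,u_f)$. It follows that $\pi(c)$ is a corner of $\bar V$ and that $\pi$ preserves distances within $\cC_0$. The lattice polytopes $\pi(P)$ and $\bar V_{\pi(\cC_0)}$ have the same lattice points, so they coincide.

Finally, each graph attached to $\pi(\cC_0)$ is isomorphic to a subgraph of a graph attached to $\cC$. If the new coordinate is one of the two indices, replace it by one of $e,f$ that has positive width. If there is no such element, the graph is empty.
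\end{proof}

We now turn to the kernel of $R_P\to R_{\pi_{e,f}(P)}$. Put $\alpha=\ep_f-\ep_e$ and define the $R_P$-module
\[
N=\langle x^at^m:\ m\ge0,\ a\in\ZZ^E,\ a\in(m+1)P,\ a+\alpha\in(m+1)P\rangle .
\]
The kernel is spanned by the differences of monomials of the same degree whose exponents differ by $\alpha$. Thus multiplication by $t(1-x^\alpha)$ gives an exact sequence
\begin{equation}\label{eq:kernel}
0\to N(-1)\to R_P\to R_{\pi_{e,f}(P)}\to0 .
\end{equation}

\begin{lemma}\label{lem:difference}
Let $P$ be a base polytope, $\alpha$ a root and $P_\alpha=P\cap(P-\alpha)$. For all $m\ge0$,
\[
(m+1)P\cap\big((m+1)P-\alpha\big)=P_\alpha+mP.
\]
\end{lemma}

\begin{proof}
The inclusion $\supset$ is clear. Let $\Pi=\{(y,\lambda)\in\RR^E\times\RR: y\in P,\ y+\lambda\alpha\in P\}$. The map $(y,\lambda)\mapsto(y,y')=(y,-y-\lambda\alpha)$ identifies $\Pi$ with the part of $P\times(-P)$ where
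\[
y_i+y_i'=0\quad(i\neq e,f),\qquad y_e+y_f+y'_e+y'_f=0 .
\]
Inside a large box these equations define a product of slices. By Lemma \ref{lem:edmonds}, $\lambda$ is an integer at every vertex of $\Pi$. So every vertex of $\Pi\cap\{0\le\lambda\le1\}$ has $\lambda\in\{0,1\}$, and this polytope is the convex hull of $P\times\{0\}$ and $P_\alpha\times\{1\}$. If $a$ and $a+\alpha$ are in $(m+1)P$, then it contains $\frac1{m+1}(a,1)$. Hence $a\in P_\alpha+mP$.
\end{proof}

The lattice polytope $P_\alpha$ need not be a base polytope, and this is the main difficulty. We will reach $N$ from the module of a slice by removing corners one by one. The following notation is fixed until the end of the proof of Lemma \ref{lem:core}.

Let $P=V_\cC$ be a punctured slice, $R=R_P$, and assume $P_\alpha\neq\emptyset$. Then $V'=V\cap(V-\alpha)$ is a slice with bounds $\ell+\ep_e$ and $u-\ep_f$. Put
\[
\cD_1=\cC\cap V',\qquad \cD_2=(\cC-\alpha)\cap V',\qquad\cD=\cD_1\cup\cD_2 .
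\]
The sets $\cD_1$ and $\cD_2+\alpha$ are the two sides of $\Gamma_{e,f}$. The sets $\cD_1,\cD_2$ are disjoint and consist of corners of $V'$, and within each of them all distances are at least $2$. The lattice points of $P_\alpha$ are those of $V'$ that are not in $\cD$.

To a monomial $x^at^m$ of $L(V')$ we attach
\[
K(a,m)=V'\cap(a-mP),
\]
which is a base polytope by Lemma \ref{lem:edmonds}. For $p\in\cD$ let $L^p=L(V'_{\{p\}})\subset L(V')$. The monomial $x^at^m$ lies in $L^p$ if and only if $K(a,m)\ne\{p\}$.

\begin{lemma}\label{lem:N}
We have $N=L(V')\cap\bigcap_{p\in\cD}L^p$.
\end{lemma}

\begin{proof}
The polytope $P_\alpha$ is contained in $V'$ and in every $V'_{\{p\}}$, so Lemma \ref{lem:difference} gives the inclusion $\subset$. Let $x^at^m$ belong to the right hand side. Then $K(a,m)$ is either a single point outside $\cD$, or it contains two lattice points at distance one. In both cases it contains a lattice point outside $\cD_1$. That point is in $P$, so $a\in(m+1)P$. The same argument with $\cD_2$ gives $a+\alpha\in(m+1)P$.
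\end{proof}

Fix $p\in\cD$. Let $A$ and $B$ be the sets $U(p)$ and $D(p)$, formed with respect to $V'$. For $X\subset A$ and $Y\subset B$ put
\[
H(X,Y)=\conv\{p-\ep_i+\ep_j:i\in X,\ j\in Y\},\qquad T(X,Y)=\conv\big(H(X,Y)\cup\{p\}\big).
\]
These are the polytopes $H_p$ and $T_p$ for the slice obtained from $V'$ by fixing $y_i=p_i$ for $i\notin X\cup Y$. So they belong to $\cF$ whenever they are nonempty.

We say that a pair $(i,j)$ of distinct elements is \emph{allowed} at a monomial $x^zt^m$ of $R$ if $z+\ep_i-\ep_j\in mP$. Let $J(X,Y)\subset R$ be the ideal spanned by the monomials at which some pair from $X\times Y$ is allowed. Sending $1$ to $x^p$ gives isomorphisms
\begin{equation}\label{eq:cyclic}
R/J(X,Y)\cong L(T(X,Y))/L(H(X,Y)),\qquad R/J(A,B)\cong L(V')/L^p .
\end{equation}
The first holds because the lattice points of $T(X,Y)$ are its vertices. For the second, note that $p$ is a vertex of the base polytope $K(p+z,m)$. This polytope differs from $\{p\}$ exactly when it contains a point $p-\ep_i+\ep_j$ with $i\in A$ and $j\in B$.

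The next lemma allows us to remove $p$ after one of its neighbours has been removed.

\begin{lemma}\label{lem:local}
Suppose that $q=p-\ep_{i_*}+\ep_{j_*}$ belongs to $\cD$, where $i_*\in A$ and $j_*\in B$. Put $A'=A\setminus\{i_*\}$, $B'=B\setminus\{j_*\}$ and
\[
J_0=J(A',B'),\qquad J_1=J(A',B),\qquad J_2=J(A,B').
\]
Then:
\begin{enumerate}
\item $J_1+J_2=J(A,B)$.
\item The module $(J_1\cap J_2)/J_0$ is zero, or for some $c\in\cC$ it is isomorphic to an ideal of $R_{H_c}$ generated by monomials of degree one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $(i_*,j_*)$ is the only pair of $A\times B$ allowed at $x^zt^m$, and put $a=p+z$. Then $K(a,m)$ has exactly one edge at $p$, and this edge passes through the corner $q$. So $K(a,m)=[p,q]$. By Lemma \ref{lem:N} we have $x^at^m\in N$, and by Lemma \ref{lem:difference} the segment $[p,q]$ meets $P_\alpha$. On the other hand, $[p,q]$ is the face of $V'$ on which all coordinates other than $i_*,j_*$ agree with those of $p$. Therefore $[p,q]\cap P_\alpha$ is a nonempty face of the lattice polytope $P_\alpha$, and it contains $p$ or $q$. This contradicts $p,q\in\cD$.

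(2) For a monomial $x^zt^m$ of $R$ put
\[
A_z=\{i\in A':z_i<mu_i\},\qquad B_z=\{j\in B':z_j>m\ell_j\}.
\]
Say that $c\in\cC$ \emph{blocks} $(i,j)$ if $z\in mH_c$, $i\in U(c)$ and $j\in D(c)$. Here $U(c)$, $D(c)$ and $H_c$ refer to $V$. By \eqref{eq:dist}, a pair $(i,j)$ is allowed if and only if $z_i<mu_i$, $z_j>m\ell_j$ and no element of $\cC$ blocks it.

\smallskip
\emph{Claim.} If $c\ne c'$ are in $\cC$ and $z\in mH_c\cap mH_{c'}$ with $m\ge1$, then $z_i=mc_i$ whenever $c_i=c_i'$.

Indeed, $\dist(c,z/m)+\dist(z/m,c')=2\le\dist(c,c')$. So the triangle inequality is an equality in every coordinate.
\smallskip

Now let $x^zt^m$ be in $J_1\cap J_2$ but not in $J_0$. There are $i_0\in A_z$ and $j_0\in B_z$ such that $(i_0,j_*)$ and $(i_*,j_0)$ are allowed, and every pair in $A_z\times B_z$ is blocked. By the claim, two such pairs with a common first entry or a common second entry cannot be blocked by different corners. Hence a single $c\in\cC$ blocks all of $A_z\times B_z$. We show that
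\begin{equation}\label{eq:pattern}
A'\cup\{j_*\}\subset U(c),\qquad B'\cup\{i_*\}\subset D(c).
\end{equation}
All these coordinates have positive width in $V$. As $c$ blocks neither $(i_0,j_*)$ nor $(i_*,j_0)$, we have $j_*\in U(c)$ and $i_*\in D(c)$. We already know that $A_z\subset U(c)$. If some $i\in A'\setminus A_z$ were in $D(c)$, then
\[
m=\sum_{j\in D(c)}(z_j-m\ell_j)\ge m(u_i-\ell_i)+(z_{j_0}-m\ell_{j_0})>m,
\]
which is absurd. Thus $A'\subset U(c)$. Symmetrically $B'\subset D(c)$, which proves \eqref{eq:pattern}.

A coordinate outside $A\cup B$ either has width zero in $V$, or it is one of $e,f$ and has width one in $V$. So two corners satisfying \eqref{eq:pattern} are at distance at most one. Consequently $c$ does not depend on the monomial we started with.

Conversely, let $c\in\cC$ satisfy \eqref{eq:pattern}, and let $z\in mH_c$ be a lattice point with $A_z\neq\emptyset$ and $B_z\neq\emptyset$. Then $c$ blocks all of $A'\times B'$, so $x^zt^m\notin J_0$. For $i\in A_z$ and $j\in B_z$, the points $z+\ep_i-\ep_{j_*}$ and $z+\ep_{i_*}-\ep_j$ lie in $mH_c\subset mP$. So $x^zt^m\in J_1\cap J_2$.

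We conclude that $(J_1\cap J_2)/J_0$, if nonzero, has a basis consisting of the monomials $x^zt^m$ with $z\in mH_c$ and with $A_z,B_z$ nonempty. Since $H_c$ is a face of $P$, this module is isomorphic to the ideal of the quotient ring $R_{H_c}$ spanned by the same monomials. That ideal is generated by the monomials $x^{c-\ep_i+\ep_j}t$ with $i\in A'$ and $j\in B'$.
\end{proof}

\begin{lemma}\label{lem:core}
Assume that $\Gamma_{e,f}$ is a forest and that $\reg_dL_P(Q)\le0$ for all $Q\in\cF$. Then $\reg_dN\le0$.
\end{lemma}

\begin{proof}
Since $P\in\cF$, the sequence $0\to L(P)(-1)\to R\to k\to0$ gives $\reg_dk\le0$.

Call two points of $\cD$ neighbours if their distance is one. If $p\in\cD_1$ and $q\in\cD_2$ are neighbours, then $p$ and $q+\alpha$ are adjacent in $\Gamma_{e,f}$. So the neighbour relation defines a forest on $\cD$. We may thus write $\cD=\{p_1,\dots,p_n\}$ so that each point has at most one neighbour among its predecessors. Let
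\[
N_\nu=L(V')\cap L^{p_1}\cap\dots\cap L^{p_\nu}.
\]
Then $N_n=N$ by Lemma \ref{lem:N}, and $\reg_dN_0\le0$ because $V'\in\cF$. We assume $\reg_dN_{\nu-1}\le0$ and prove the same for $N_\nu$. We use the notation above with $p=p_\nu$. By \eqref{eq:cyclic}, $N_\nu$ is the kernel of a map $N_{\nu-1}\to R/J(A,B)$.

We will find a map $\Lambda\to N_{\nu-1}$ such that the composition $\Lambda\to R/J(A,B)$ is surjective and its kernel $\Lambda'$ satisfies $\reg_d\Lambda'\le0$. This suffices, since there is then an exact sequence
\[
0\to\Lambda'\to\Lambda\oplus N_\nu\to N_{\nu-1}\to0,
\]
and $N_\nu$ is a direct summand of its middle term. Observe that $L(T(X,Y))\subset N_{\nu-1}$ whenever $H(X,Y)$ contains no predecessor of $p$.

\begin{itemize}
\item \underline{Case 1: no predecessor is a neighbour of $p$.} Take $\Lambda=L(T(A,B))$. By \eqref{eq:cyclic} the composition is surjective with kernel $\Lambda'=L(H(A,B))$, and $\reg_d\Lambda'\le0$ by assumption.

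\item \underline{Case 2: exactly one predecessor $q$ is a neighbour of $p$.} In the notation of Lemma \ref{lem:local}, take
\[
\Lambda=L(T(A',B))\oplus L(T(A,B')).
\]
The composition factors as $\Lambda\to R/J_1\oplus R/J_2\to R/J(A,B)$, and both maps are surjective. By Lemma \ref{lem:local}(1) the second one has kernel $R/(J_1\cap J_2)$. This gives an exact sequence
\[
0\to L(H(A',B))\oplus L(H(A,B'))\to\Lambda'\to R/(J_1\cap J_2)\to0 .
\]
It remains to show that $\reg_dR/(J_1\cap J_2)\le0$. For this we use
\[
0\to(J_1\cap J_2)/J_0\to R/J_0\to R/(J_1\cap J_2)\to0 .
\]
By \eqref{eq:cyclic} and our assumption, $\reg_dR/J_0\le0$. Each ring $R_{H_c}$ is a Segre product of two polynomial rings, and $\reg^R_dR_{H_c}\le0$ by Lemma \ref{lem:reg}(3). Hence Lemma \ref{lem:local}(2), together with parts (2) and (4) of Lemma \ref{lem:reg}, gives $\reg_d(J_1\cap J_2)/J_0\le1$. Lemma \ref{lem:reg}(1) finishes the proof.\qedhere
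\end{itemize}
\end{proof}

We can now carry out the induction. Exact sequences attached to subdivisions of polytopes, such as \eqref{eq:split} below, have been studied in \cite{AFH,EMPV}.

\begin{thm}\label{thm:poly}
Let $P$ be an acyclic punctured slice and let $k$ be any field. Then $L_P(Q)$ has a linear resolution over $R_P$ for every $Q\in\cF$, and $R_P$ is Koszul.
\end{thm}

\begin{proof}
We prove that $\reg_dL_P(Q)\le0$ for all acyclic punctured slices $P\subset\RR^E$ and all $Q\in\cF$ in $\RR^E$. We use induction on $d$ and, for fixed $d$, on $|E|$. For $d=0$ the statement is trivial. If $|E|=1$, then $Q$ is a point and $L_P(Q)$ is free.

Let $d\ge1$, let $\alpha=\ep_f-\ep_e$ be any root, and write $\pi=\pi_{e,f}$. If $P_\alpha=\emptyset$, then $N=0$ by Lemma \ref{lem:difference}. Otherwise, the statement for $d-1$ and Lemma \ref{lem:core} give $\reg_{d-1}N\le0$. In both cases \eqref{eq:kernel} yields
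\begin{equation}\label{eq:large}
\reg_d^{R_P}R_{\pi(P)}\le0 .
\end{equation}

We first treat zonotopes, by induction on the number of segments. The module of a point is free. For a zonotope $Z$, multiplication by $1-x^\alpha$ gives an exact sequence
\[
0\to L_P(Z)\to L_P(Z+[0,\alpha])\to L_{\pi(P)}(\pi(Z))\to0 .
\]
Indeed, $a$ and $a+\alpha$ both lie in $Z+mP+[0,\alpha]$ if and only if $a\in Z+mP$. Now $\pi(Z)$ is a zonotope, and by Lemma \ref{lem:merge} the polytope $\pi(P)$ is an acyclic punctured slice on a smaller ground set. So the last module satisfies $\reg_d\le0$ over $R_{\pi(P)}$. By \eqref{eq:large} and Lemma \ref{lem:reg}(2) the same holds over $R_P$. Hence the statement passes from $Z$ to $Z+[0,\alpha]$.

Next let $Q_+$ and $Q_-$ be base polytopes whose union and intersection are base polytopes. If the convex set $a-mP$ meets both $Q_+$ and $Q_-$, then it meets $Q_+\cap Q_-$, because the union is convex. Therefore the sequence
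\begin{equation}\label{eq:split}
0\to L_P(Q_+\cap Q_-)\to L_P(Q_+)\oplus L_P(Q_-)\to L_P(Q_+\cup Q_-)\to0
\end{equation}
is exact. If the outer terms satisfy $\reg_d\le0$, then so do both summands of the middle term. By the definition of $\cF$, this completes the induction.

Finally, $P\in\cF$ by Lemma \ref{lem:F}. So the maximal homogeneous ideal $L_P(P)(-1)$ has a linear resolution, and $R_P$ is Koszul.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The base polytope of $M$ is an acyclic punctured slice of the unit cube, so Theorem \ref{thm:poly} applies.
\end{proof}

As an application we obtain a criterion in terms of excluded minors.

\begin{cor}\label{cor:minor}
Let $M$ be a sparse paving matroid with no minor isomorphic to $M(K_4)$ or $\mathcal{W}^3$. Then $R_M$ is Koszul over every field.
\end{cor}

\begin{proof}
We show that no vertex of $\Gamma_{e,f}$ has two neighbours. Otherwise, after possibly exchanging $e$ and $f$, there are three circuit-hyperplanes
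\[
b,\qquad b'=(b\setminus\{e,i\})\cup\{f,j\},\qquad b''=(b\setminus\{e,i'\})\cup\{f,j'\}.
\]
As $|b'\setminus b''|\ge2$, we have $i\neq i'$ and $j\neq j'$. Contract $b\setminus\{e,i,i'\}$ and restrict to $\{e,i,i',f,j,j'\}$. We get a sparse paving matroid of rank three in which $\{e,i,i'\}$, $\{f,j,i'\}$ and $\{f,j',i\}$ are circuit-hyperplanes. The only other triple that meets each of these in at most one element is $\{e,j,j'\}$. The minor is $M(K_4)$ if this triple is dependent, and $\mathcal{W}^3$ if it is not.
\end{proof}

\begin{ex}\label{ex:vamos}
The ground set of the V\'amos matroid consists of four disjoint pairs. Its circuit-hyperplanes are five of the six unions of two pairs. A vertex of $\Gamma_{e,f}$ that contains $e$ can only be adjacent to the set obtained from it by replacing the pair of $e$ with the pair of $f$. So every $\Gamma_{e,f}$ is a forest, and the base ring of the V\'amos matroid is Koszul over every field.
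\end{ex}

\begin{ex}\label{ex:count}
If any two circuit-hyperplanes share at most $r-3$ elements, then the graphs $\Gamma_{e,f}$ have no edges. By \cite{GS}, for every prime power $q\ge n$ there is such a family of at least $\binom nr/q^2$ subsets of an $n$-set. Take $r=\lfloor n/2\rfloor$ and $q\le2n$, and pass to subfamilies. We obtain at least
\[
2^{\binom{n}{\lfloor n/2\rfloor}/(4n^2)}
\]
matroids on $\{1,\dots,n\}$ with Koszul base ring. For $n\ge12$ at most $2^{n^3/4}$ matroids on this set are representable \cite{Nelson}. So the proportion of representable matroids among our examples tends to zero.
\end{ex}

The last example shows that Lemma \ref{lem:core} has no direct analogue for graphs with cycles: the module $N$ can fail to have a linear resolution.

\begin{ex}\label{ex:K4}
Let $M=M(K_4)$, let $e,f$ be disjoint edges, and label the other edges $1,2,3,4$ in cyclic order. Then $\Gamma_{e,f}$ is a cycle of length four. The degree zero part of $N$ is spanned by $x_ex_1x_3$ and $x_ex_2x_4$. If $N$ had a linear resolution, it would be generated by these two elements with linear relations. Grade $R_M$ and $N$ also by the total degree in $x_e$ and $x_f$. The lowest part of $R_M$ is the polynomial ring in $y_i=tx_1x_2x_3x_4/x_i$, for $i=1,\dots,4$. Over this ring the two elements generate a module isomorphic to the ideal $(y_2y_4,\,y_1y_3)$, whose only minimal relation is quadratic. So $N$ has no linear resolution. This does not obstruct the Koszul property of $R_M$, but a proof for all sparse paving matroids needs a further idea.
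\end{ex}

\end{document}
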